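# Optimal convergence exponents for a finite volume scheme for degenerate fractional conservation laws with noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monotone finite volume scheme for conservation laws with degenerate fractional diffusion of order $2\lambda$ and multiplicative noise. The known $L^1$ error bounds are $h^{1/2}|\log h|$ for $\lambda=1/2$ and $h^{1-\lambda}$ for $\lambda>1/2$. We remove the logarithm at $\lambda=1/2$. For $\lambda>1/2$ we show that the optimal exponent is $\min(1/2,\,2-2\lambda)$. The upper bounds hold in every dimension and for BV data. Without noise they hold for every Lipschitz diffusion nonlinearity. With noise they hold for nonlinearities of piecewise power type, which include the Stefan and porous medium cases.

## 1. Introduction

Let $\lambda\in(0,1)$, $\alpha=2\lambda$ and $\mu(dz)=d_\lambda|z|^{-d-\alpha}dz$. For a symmetric measure $\nu$ put
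$$L_\nu\phi(x)=\mathrm{P.V.}\int(\phi(x+z)-\phi(x))\,\nu(dz).$$
We consider
$$du+\operatorname{div}f(u)\,dt=L_\mu A(u)\,dt+\sigma(u)\,dW\quad\text{in }(0,T)\times\mathbb R^d,\qquad u(0)=u_0,\tag{1.1}$$
where $W$ is a cylindrical Wiener process on $\ell^2$. Our standing assumptions are those of Koley and Vallet [KV]:

- $u_0\in L^1\cap L^\infty\cap BV$ is deterministic.
- $f:\mathbb R\to\mathbb R^d$, $A:\mathbb R\to\mathbb R$ and $\sigma:\mathbb R\to\ell^2$ are Lipschitz and vanish at $0$, and $A$ is nondecreasing.
- $\sigma(\xi)=0$ for $|\xi|\ge M$, where we may take $M\ge\|u_0\|_\infty$.

Problem (1.1) has a unique entropy solution $u$ [BKV].

Let $F_i$ be Lipschitz numerical fluxes, nondecreasing in the first argument and nonincreasing in the second, with $F_i(\xi,\xi)=f_i(\xi)$. For a mesh size $k$, let $I_k$ be multilinear interpolation on $k\mathbb Z^d$, and define
$$D_i^-\phi=\frac{\phi-\phi(\cdot-ke_i)}k,\qquad \mathcal C_kv=\sum_iD_i^-F_i\big(v,v(\cdot+ke_i)\big),\qquad\int\phi\,d\mu_k=\int_{|z|>k/2}I_k\phi\,d\mu .$$
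The scheme of [KV], with mesh size $h\le1/2$, is
$$du_h+\mathcal C_hu_h\,dt=L_{\mu_h}A(u_h)\,dt+\sigma(u_h)\,dW,\tag{1.2}$$
started from the cell averages of $u_0$. In the notation of [KV], $\mu_h(\{hj\})=-h^{-d}G_{0,j}$ for $j\neq0$. The sign of $f$ in (1.1) is the one with which this scheme is consistent. Put
$$\mathcal E_h=\sup_{t\le T}\mathbb E\|u_h(t)-u(t)\|_{L^1}.$$

### Previous results

The best bound known to us is [KV, Theorem 2.1]:
$$\mathcal E_h\le C\begin{cases}h^{1/2},&\lambda<1/2,\\ h^{1/2}|\log h|,&\lambda=1/2,\\ h^{1-\lambda},&\lambda>1/2.\end{cases}\tag{1.3}$$
Without noise, the same rates were proved earlier for the time-implicit version of the scheme by Cifani and Jakobsen [CJ], who describe their estimates as possibly optimal. We know of no better rates for general $A$, even when $\sigma=0$.

### New results

We say that $A$ is *of power type* if $[-M,M]$ splits into finitely many intervals $[\xi_-,\xi_+]$, inside each of which either $A'\equiv0$ or
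$$A'(\xi)=b(\xi)(\xi-\xi_-)^{m_-}(\xi_+-\xi)^{m_+}.$$
Here $m_\pm\ge0$, and $b$ is Lipschitz and positive on $[\xi_-,\xi_+]$. Thus $A'$ may jump and may vanish on intervals. Examples are piecewise polynomials, $|\xi|^{m-1}\xi$ with $m\ge1$, and the function $(\xi-\frac12)^+$ used in the experiments of [KV].

**Theorem 1.** *Under the standing assumptions, the following hold in every dimension.*

**(a)** *If $\lambda\le1/2$, then $\mathcal E_h\le Ch^{1/2}$.*

**(b)** *If $\sigma=0$, then*
$$\mathcal E_h\le Ch^{1/2}|\log h|\quad(\tfrac12<\lambda\le\tfrac34),\qquad\mathcal E_h\le Ch^{2-2\lambda}\quad(\lambda>\tfrac34).$$

**(c)** *If $A$ is of power type, then for every admissible $\sigma$ and every $\epsilon>0$,*
$$\mathcal E_h\le C_\epsilon h^{1/2-\epsilon}\quad(\tfrac12<\lambda\le\tfrac34),\qquad\mathcal E_h\le Ch^{2-2\lambda}\quad(\lambda>\tfrac34).$$

**(d)** *If $\lambda>1/2$ and $A\in C^{1,\beta}$ with $0<\beta\le1$, then for every admissible $\sigma$ and every $0<s<(2\lambda-1)\beta/(\beta+2)$,*
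$$\mathcal E_h\le C_s\big(h^{1-\lambda+s/2}+h^{2-2\lambda}\big).$$

**Theorem 2.** *Let $d=1$, $\sigma=0$, $u_0=1_{[0,1]}$, and let $h$ be small.*

1. *If $A=0$, $f(\xi)=\xi$ and $F$ is the upwind flux, then $\mathcal E_h\ge ch^{1/2}$.*
2. *If $A(\xi)=\xi$, $f=0$, $F=0$ and $\lambda>1/2$, then $\mathcal E_h\ge ch^{2-2\lambda}$.*

Hence the exponents in (a), (b) and (c) cannot be improved. Part (a) is new at $\lambda=1/2$. Parts (b)–(d) improve (1.3) for every $\lambda>1/2$, and for $\lambda>3/4$ parts (b) and (c) double the exponent. The first lower bound is classical; see [TT].

One case is not improved. If $\lambda>1/2$, $\sigma\ne0$ and $A$ is merely Lipschitz, our proof only recovers $h^{1-\lambda}$. We also do not know whether the factors $|\log h|$ and $h^{-\epsilon}$ are necessary.

### Method

We compare the meshes $h$ and $h/2$ by deforming the jump measure. The derivative of the solution along the deformation solves the same linear equation as its spatial gradient, up to a source term. We estimate the two together and keep the resulting dissipation, in the spirit of Evans's adjoint method [E]. This turns any regularity of $A(u)$ beyond BV into a better rate (Section 4). Sections 5 and 6 prove that regularity. From (1.3) we use only that $\mathcal E_h\to0$.

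**Notation.** We write $\|\cdot\|$ for the $L^1(\mathbb R^d)$ norm, or the total variation of a measure. We put
$$\Delta_e\phi=\phi(\cdot+e)-\phi,\qquad\langle\phi\rangle_t=\mathbb E\int_0^t\|\phi\|\,dt',\qquad\langle\phi\rangle=\langle\phi\rangle_T.$$
Kernels are rescaled by $\phi_r=r^{-d}\phi(\cdot/r)$. Constants $C,c>0$ do not depend on $h$, nor on the scales and the deformation parameter introduced below.

## 2. Contraction and convection

Let $\nu$ be a finite symmetric measure and $v_0\in L^1\cap L^\infty\cap BV$. We denote by $S_t^{k,\nu}v_0$ the solution of
$$dv+\mathcal C_kv\,dt=L_\nu A(v)\,dt+\sigma(v)\,dW,\qquad v(0)=v_0.\tag{2.1}$$
The datum need not be piecewise constant. This is an SDE with Lipschitz coefficients in $L^2(\mathbb R^d)$, and $v(\cdot,x)$ is an Itô process for a.e. $x$.

**Lemma 2.1.** *Let $Z\in C([0,T];L^2(\Omega\times\mathbb R^d;\mathbb R^N))$ solve*
$$dZ=(\mathcal AZ+R)\,dt+Z\,\varsigma\,dW,\qquad\mathcal AZ=L_\nu(bZ)-\sum_iD_i^-\big(b_i^+Z-b_i^-Z(\cdot+ke_i)\big).$$
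*Here $b,b_i^\pm\ge0$ and $\varsigma\in\ell^2$ are bounded predictable fields, $Z(0)\in L^1$, and $\langle R\rangle<\infty$. Put $n=Z/|Z|$, with $n=0$ where $Z=0$. Then*
$$d|Z|\le(\mathcal A|Z|+n\cdot R)\,dt+|Z|\,\varsigma\,dW,\tag{2.2}$$
*and*
$$\mathbb E\|Z(t)\|+\mathbb E\int_0^t\!\!\iint (b|Z|)(x)\big(1-n(x)\cdot n(x+z)\big)\,\nu(dz)\,dx\,dt'\le\|Z(0)\|+\mathbb E\int_0^t\!\!\int n\cdot R.\tag{2.3}$$

*Proof.* Apply Itô's formula to $(|Z|^2+\epsilon^2)^{1/2}$. The noise is parallel to $Z$, so the Itô correction is $O(\epsilon)$. Letting $\epsilon\to0$ gives
$$d|Z|=n\cdot(\mathcal AZ+R)\,dt+|Z|\,\varsigma\,dW.$$
The off-diagonal coefficients of $\mathcal A$ are nonnegative, which gives (2.2).

We have $\mathcal A|Z|\le\mathcal K|Z|$, where $\mathcal K$ is convolution with a deterministic finite positive measure. Iterating in $L^2$ yields
$$\mathbb E|Z(t)|\le e^{t\mathcal K}\Big(|Z(0)|+\int_0^t\mathbb E|R|\Big),\tag{2.4}$$
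so we may integrate in $x$. The convective part contributes at most $0$. Finally, $\int n\cdot L_\nu(bZ)=\int bZ\cdot L_\nu n$ gives the second term of (2.3). ∎

The difference of two solutions of (2.1) solves such an equation with $R=0$, the coefficients being divided differences. So $S^{k,\nu}_t$ is a contraction in mean $L^1$ norm, and
$$\mathbb E\|v(t)\|\le\|v_0\|,\qquad\mathbb E\|\Delta_ev(t)\|\le|e|\,|v_0|_{BV},\qquad\mathbb E\|\mathcal C_kv(t)\|\le C|v_0|_{BV}.\tag{2.5}$$
The constants $\pm M$ also solve the equation. The same computation for $(\pm v-M)^+$ therefore shows that $|v_0|\le M$ implies $|v|\le M$.

The next lemma is Kuznetsov's classical argument [K].

**Lemma 2.2.** *Uniformly in $\nu$ and $t\le T$, we have $\mathbb E\|S_t^{h,\nu}u_0-S_t^{h/2,\nu}u_0\|\le Ch^{1/2}$.*

*Proof.* Call the two solutions $v$ and $w$, and let $\varrho_\delta$ be an even mollifier. Apply (2.3) to $v-w(\cdot-e)$, with both convection terms placed in $R$, and integrate against $\varrho_\delta(e)$. By (2.5),
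$$\mathbb E\|v(t)-w(t)\|\le C\delta-\mathbb E\int_0^t\!\!\iint\operatorname{sgn}(v(x)-w(y))\big(\mathcal C_hv(x)-\mathcal C_{h/2}w(y)\big)\varrho_\delta(x-y).$$
Let $Q_i(a,b;\xi)=F_i(a\vee\xi,b\vee\xi)-F_i(a\wedge\xi,b\wedge\xi)$ be the entropy flux of [CM]. Monotonicity of $F_i$ gives
$$\operatorname{sgn}(v-\xi)\,\mathcal C_hv\ge\sum_iD_i^-Q_i(v,v(\cdot+he_i);\xi).$$
After summation by parts, the contribution of $\mathcal C_hv$ at a fixed time is at most
$$\sum_i\int_0^1\!\!\iint Q_i\big(v(x-\tau he_i),v(x+(1-\tau)he_i);w(y)\big)\,\partial_i\varrho_\delta(x-y)\,dx\,dy\,d\tau .$$
By (2.5), replacing $Q_i$ by $\operatorname{sgn}(v(x)-w(y))\,(f_i(v(x))-f_i(w(y)))$ costs at most $Ch/\delta$ in expectation. Treat $\mathcal C_{h/2}w$ in the same way. The two main terms cancel because $\partial_i\varrho_\delta$ is odd. Take $\delta=h^{1/2}$. ∎

## 3. An intermediate measure and frequency estimates

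Let $\omega(x)=(1+|x|^2)^{-(d+\alpha)/2}$. Let $K$ be the probability density proportional to $|x|^{1-d}(1+|x|)^{-d-6}$. Since one of $|y|$ and $|x-y|$ is at least $|x|/2$,
$$K*K\le CK,\qquad\omega_\rho*\omega_r\le C\omega_r\quad(\rho\le2r).$$
By scaling, $\mu_k(\{z\})\asymp k^{d-\alpha}\omega_k(z)$ for all $z\in k\mathbb Z^d$, including $z=0$. Define
$$\bar\mu=\mu_{h/2}*K_h .$$
The preceding facts give
$$\mu_h+h^{-\alpha}\delta_0\le C\mu_{h/2},\qquad K_h*\bar\mu\le C\bar\mu,\qquad\omega_r\le Cr^\alpha\bar\mu\quad(r\ge h).\tag{3.1}$$
They also give, for $\nu\in\{\mu_h,\mu_{h/2},\bar\mu\}$ and $r\ge h/2$,
$$\|\nu\|\le Ch^{-\alpha},\qquad\int\min(1,|z|^2/r^2)\,\nu(dz)\le Cr^{-\alpha}.\tag{3.2}$$

From now on $k\in\{h,h/2\}$, and
$$P=L_{\bar\mu}-L_{\mu_k},\qquad\nu_\theta=(1-\theta)\mu_k+\theta\bar\mu,\qquad L=L_{\nu_\theta}\quad(0\le\theta\le1).$$
Fix an even Schwartz function $\varphi$ with $\hat\varphi(\eta)=1$ for $|\eta|\le1$ and $\hat\varphi(\eta)=0$ for $|\eta|\ge2$.

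**Lemma 3.1.** *For $r\ge h/2$, we have $|P\varphi_r|\le Ch^{2-\alpha}r^{-2}\omega_r$ and $|L\varphi_r|\le Cr^{-\alpha}\omega_r$.*

*Proof.* We have $|D^2\varphi_r(x+y)|\le Cr^{-2}(1+|y|/r)^{d+\alpha}\omega_r(x)$. The interpolation error and the omitted jumps $|z|\le k/2$ therefore give
$$|(L_{\mu_k}-L_\mu)\varphi_r|\le Ch^{2-\alpha}r^{-2}(\omega_h*\omega_r+\omega_r)\le Ch^{2-\alpha}r^{-2}\omega_r.$$
The kernel $K$ is even and has a finite moment of order $d+4$. Hence $|K_h*\varphi_r-\varphi_r|\le Ch^2r^{-2}\omega_r$, and
$$(L_{\bar\mu}-L_{\mu_{h/2}})\varphi_r=\mu_{h/2}*(K_h*\varphi_r-\varphi_r)$$
is also bounded by $Ch^{2-\alpha}r^{-2}\omega_r$. Combine these bounds with the standard estimate $|L_\mu\varphi_r|\le Cr^{-\alpha}\omega_r$. ∎

Let $\mathcal R=\{h,2h,4h,\dots\}\cap(0,1]$ and $r_*=\max\mathcal R$. Define
$$\Psi_h\phi=\phi-\varphi_h*\phi,\qquad\Psi_r\phi=(\varphi_{r/2}-\varphi_r)*\phi\quad(r>h),\qquad\Phi\phi=\varphi_{r_*}*\phi.$$
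Then $\mathrm{Id}=\Phi+\sum_{r\in\mathcal R}\Psi_r$. For $r>h$ the multiplier of $\Psi_r$ is supported in $1/r\le|\eta|\le4/r$, so $\Psi_r\phi=\varphi_{r/4}*\Psi_r\phi$. By Lemma 3.1 and (3.2),
$$\begin{gathered}\|P\Psi_r\phi\|\le Ch^{2-\alpha}r^{-2}\|\Psi_r\phi\|,\qquad\|L\Psi_r\phi\|\le Cr^{-\alpha}\|\Psi_r\phi\|,\\ \|P\Phi\phi\|\le Ch^{2-\alpha}\|\phi\|,\qquad\|L\Phi\phi\|\le C\|\phi\|.\end{gathered}\tag{3.3}$$

The finest scale behaves differently from the others, and we use the following notation.

| | $\tilde\omega_r$ | $\omega_r^\circ$ | $E_r$ | $\theta_r$ |
|---|---|---|---|---|
| $r>h$ | $\omega_r$ | $\omega_r$ | $\{he_1,\dots,he_d\}$ | $1$ |
| $r=h$ | $K_h$ | $\delta_0$ | $\mathbb R^d$ | $\theta$ |

There are probability measures $\pi_r$ on $E_r$ such that, pointwise,
$$|\Psi_r\phi|\le Cr\,\tilde\omega_r*|\nabla\phi|,\qquad|\Psi_r\phi|\le Cr\int\omega_r^\circ*|\Delta_e\phi|\,\frac{\pi_r(de)}{|e|+h}.\tag{3.4}$$

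To prove this for $r>h$, note that $|h\eta|\le2$ on the support of the multiplier, and write there
$$1=\sum_j\frac{\eta_j}{|\eta|^2}\cdot\frac{\eta_j}{e^{ih\eta_j}-1}\cdot(e^{ih\eta_j}-1).$$
This gives $\Psi_r\phi=\frac rh\sum_j\Xi^j_r*\Delta_{he_j}\phi$, with $\Xi^j$ bounded in the Schwartz space uniformly in $h/r$. Both bounds follow. For $r=h$, use $\Psi_h\phi=-\int\varphi_h(e)\Delta_e\phi\,de$, the fundamental theorem of calculus, and $\int_0^1t^{-d-1}|y||\varphi(y/t)|\,dt\le CK(y)$.

In particular, by (2.5), every solution of (2.1) satisfies
$$\mathbb E\|\Psi_rA(v(t))\|\le Cr|v_0|_{BV}.\tag{3.5}$$

Put $\ell_r=\log(2/r)$. The next proof uses an idea of Li [L]: the low-frequency part of a positive kernel does not act on high frequencies.

**Lemma 3.2.** *Let $r\in\mathcal R$.*

**(i)** *We have $\theta_rr^{-\alpha}\|\Psi_r\phi\|\le C\|L\phi\|$ for $\phi\in L^1$.*

**(ii)** *If $\theta\ge h^\alpha$, then $\Psi_r$ is a sum of at most $C\ell_r$ operators $B=m*\Psi_r$ with $\|m\|\le C$, which we call blocks. Each block has a rate $\gamma\in[c\theta_rr^{-\alpha},Cr^{-\alpha}]$ such that*
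$$\|e^{tL}\phi\|\le e^{-\gamma t}\|\phi\|,\qquad\|L\phi\|\le C\gamma\|\phi\|\qquad\text{for }\phi\in L^1\cap B(L^2).$$

*Proof.* Fix an even Schwartz probability density $p$ with $\hat p=0$ for $|\eta|\ge1$. Put
$$\phi^\sharp=k^d\sum_{z\in k\mathbb Z^d}\phi(z)\delta_z,\qquad|\eta|_\sharp=\operatorname{dist}\big(\eta,\tfrac{2\pi}k\mathbb Z^d\big).$$
By Poisson summation, the Fourier transform of $\phi^\sharp$ is the periodization of $\hat\phi$. For $\rho\ge h$, $p_\rho^\sharp$ is therefore a probability measure whose transform vanishes where $|\eta|_\sharp\ge1/\rho$. Since $p\le C\omega$,
$$\bar\mu\ge c\rho^{-\alpha}p_\rho,\qquad\mu_k\ge c\rho^{-\alpha}p_\rho^\sharp\qquad(\rho\ge h).\tag{3.6}$$

Suppose $\nu'$ is symmetric, $0\le\nu'\le\nu_\theta$ and $\nu'*\phi=0$. Then $e^{tL}\phi=e^{-t\|\nu'\|}e^{tL_{\nu_\theta-\nu'}}\phi$, so
$$\|e^{tL}\phi\|\le e^{-t\|\nu'\|}\|\phi\|.$$
Applying this to $L\phi$ and integrating in $t$ gives $\|\nu'\|\|\phi\|\le\|L\phi\|$.

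On the range of $\Psi_r$, take $\nu'=cr^{-\alpha}((1-\theta)p_r^\sharp+\theta p_r)$ if $r>h$, and $\nu'=c\theta h^{-\alpha}p_h$ if $r=h$. This proves (i). Together with (3.3) it proves (ii) for $r>h$, with $B=\Psi_r$.

For $r=h$, define $\Psi_\rho^\sharp$ and $\Phi^\sharp$ like $\Psi_\rho$ and $\Phi$, using the measures $\varphi_\rho^\sharp$. The blocks are $\Psi_\rho^\sharp\Psi_h$ for $\rho\in\mathcal R$, and $\Phi^\sharp\Psi_h$. On the range of $\Psi_\rho^\sharp\Psi_h$, take
$$\nu'=c\theta h^{-\alpha}p_h+c(1-\theta)\rho^{-\alpha}p_\rho^\sharp,\qquad\gamma=\|\nu'\|.$$
On this range, $\|L_{\mu_k}\phi\|\le C\rho^{-\alpha}\|\phi\|$. For $\rho<4h$ this is immediate. Otherwise it follows from $\phi=\varphi_{\rho/4}^\sharp*\phi$ and (3.2). Hence $\|L\phi\|\le C\gamma\|\phi\|$.

On the range of $\Phi^\sharp\Psi_h$ we similarly have $\|L_{\mu_k}\phi\|\le C\|\phi\|$. There we take $\nu'=c\theta h^{-\alpha}p_h$, whose mass $\gamma$ is at least $c$. ∎

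## 4. Deforming the jump measure

**Lemma 4.1.** *Let $n$ be bounded, $a\in W^{1,1}$, and*
$$D=\iint|\nabla a(y)|\,|n(y+z)-n(y)|^2\,\bar\mu(dz)\,dy.$$
*For $r\in\mathcal R$,*
$$\Big|\int n\,P\Psi_ra\Big|\le Ch^{2-\alpha}r^{\frac{\alpha-3}2}\|\Psi_ra\|^{1/2}D^{1/2},\qquad\Big|\int n\,L_{\bar\mu}\Psi_ra\Big|\le Cr^{\frac{1-\alpha}2}\|\Psi_ra\|^{1/2}D^{1/2}.$$

*Proof.* Let $(Q,b)$ be $(P,h^{2-\alpha}r^{-2})$ or $(L_{\bar\mu},r^{-\alpha})$. Let $m=Q\varphi_{r/4}$ if $r>h$, and let $m$ be the convolution kernel of $Q$ if $r=h$. Then $Q\Psi_ra=m*\Psi_ra$, and $m$ is symmetric with integral zero. By Lemma 3.1 and (3.1),
$$\|m\|\le Cb,\qquad\tilde\omega_r*|m|\le Cbr^\alpha\bar\mu.$$
Since $m$ has integral zero, for every $y$,
$$|m*n(x)|^2\le\|m\|\int|n(x+z)-n(y)|^2\,|m|(dz).$$
Multiply by $\tilde\omega_r(x-y)|\nabla a(y)|$, integrate in $x$ and $y$, and use (3.4). We get
$$\int|m*n|^2|\Psi_ra|\le Cb^2r^{1+\alpha}D.$$
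Now apply the Cauchy–Schwarz inequality, with weight $|\Psi_ra|$, to $\int(m*n)\Psi_ra$. ∎

**Proposition 4.2.** *Let $u^\theta=S^{k,\nu_\theta}v_0$. For $t\le T$,*
$$\mathbb E\|u^1(t)-u^0(t)\|\le Ch^{2-\alpha}\Big(t+\int_0^1\sum_{r\in\mathcal R}r^{\frac{\alpha-3}2}\langle\Psi_rA(u^\theta)\rangle_t^{1/2}\,\frac{d\theta}{\sqrt\theta}\Big).\tag{4.1}$$
*The constant depends on $v_0$ only through a bound for $\|v_0\|+|v_0|_{BV}$.*

*Proof.* First suppose that $v_0\in C_c^\infty$ and that $A,F_i,\sigma$ are smooth with bounded derivatives. By Gronwall's inequality and dominated convergence, the difference quotients of $u^\theta$ in $\theta$ and in $x$ converge in $L^2(\Omega\times\mathbb R^d)$ to solutions of the linearized equation. Put $a=A(u^\theta)$. For $\Lambda>0$, the vector
$$Z=(\partial_\theta u^\theta,\ \Lambda\nabla u^\theta)$$
satisfies the hypotheses of Lemma 2.1, with $b=A'(u^\theta)$, $\varsigma=\sigma'(u^\theta)$ and $R=(Pa,0)$.

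Let $n_0$ be the first component of $n$, and let $D$ be the quantity of Lemma 4.1 for $n_0$ and $a$. We have $b|Z|\ge\Lambda|\nabla a|$ and $\nu_\theta\ge\theta\bar\mu$. Also $1-n\cdot n'\ge\frac12|n-n'|^2$ whenever $|n|=1\ge|n'|$. So (2.3) gives
$$\mathbb E\|\partial_\theta u^\theta(t)\|+\frac{\Lambda\theta}2\,\mathbb E\int_0^tD\le\Lambda|v_0|_{BV}+\mathbb E\int_0^t\!\!\int n_0\,Pa.$$
By Lemma 4.1 and (3.3), the last term is at most
$$C\Sigma\Big(\mathbb E\int_0^tD\Big)^{1/2}+Cth^{2-\alpha},\qquad\Sigma=h^{2-\alpha}\sum_rr^{\frac{\alpha-3}2}\langle\Psi_ra\rangle_t^{1/2}.$$
Young's inequality yields
$$\mathbb E\|\partial_\theta u^\theta(t)\|\le C\Big(\Lambda+\frac{\Sigma^2}{\Lambda\theta}+th^{2-\alpha}\Big).$$
Optimizing in $\Lambda$ and integrating in $\theta$ gives (4.1).

In general, mollify $A,F_i,\sigma$ and subtract their values at the origin. This preserves monotonicity and the Lipschitz constants; the support condition on $\sigma$ was not used above. Approximate $v_0$ in $L^1\cap L^2$ by test functions with bounded BV seminorms. At fixed $h$ the solutions converge in $C([0,T];L^2(\Omega\times\mathbb R^d))$ by Gronwall's inequality. By (2.4) their $L^1$ tails are uniformly small, so they also converge in mean $L^1$ norm. Hence (4.1) passes to the limit. ∎

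**Corollary 4.3.** *Let $0<s\le\alpha$. Suppose that*
$$\langle\Psi_rA(u^\theta)\rangle_t\le Nr^{1+s}/\theta_r\qquad\text{for all }r\in\mathcal R,\ \theta\in[h^\alpha,1].\tag{4.2}$$
*Then*
$$\mathbb E\|u^1(t)-u^0(t)\|\le C(\sqrt N+\sqrt t)\big(h^{1-\lambda+s/2}|\log h|+h^{2-\alpha}\big).$$

*Proof.* We estimate the integral in (4.1). By (3.5), the range $\theta<h^\alpha$ contributes at most $C\sqrt t\,h$. In the remaining range, the scale $r=h$ contributes at most $C\sqrt N\,h^{1-\lambda+s/2}\int_{h^\alpha}^1d\theta/\theta$. The other scales contribute at most $C\sqrt N\,h^{2-\alpha}\sum_rr^{(\alpha+s)/2-1}$, a geometric sum with $O(|\log h|)$ terms. ∎

### Reduction of Theorem 1, and proof of (a)

Put
$$\mathcal D_h=\max_{k\in\{h,h/2\}}\ \sup_{t\le T}\mathbb E\|S_t^{k,\bar\mu}u_0-S_t^{k,\mu_k}u_0\|.$$
Pass from mesh $h$ to mesh $h/2$ along the chain
$$S^{h,\mu_h}\ \to\ S^{h,\bar\mu}\ \to\ S^{h/2,\bar\mu}\ \to\ S^{h/2,\mu_{h/2}}.$$
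Contraction, the bound $\|u_h(0)-u_0\|\le Ch$ and Lemma 2.2 give
$$\mathbb E\|u_h(t)-u_{h/2}(t)\|\le Ch^{1/2}+2\mathcal D_h.$$
Since $\mathcal E_h\to0$, summing over dyadic meshes yields
$$\mathcal E_h\le Ch^{1/2}+2\sum_{j\ge0}\mathcal D_{2^{-j}h}.\tag{4.3}$$
By (4.1) and (3.5), $\mathcal D_h\le Ch^{2-\alpha}\sum_rr^{\lambda-1}\le Ch^{1-\lambda}$ for every $\lambda\in(0,1)$. This proves (a). ∎

In Sections 5 and 6 we assume $\alpha>1$.

## 5. The case without noise: proof of (b)

Let $\sigma=0$, $\bar u=S^{k,\bar\mu}u_0$ and $a=A(\bar u)$. We first prove
$$\|L_{\bar\mu}a(t)\|\le Ct^{1/\alpha-1}.\tag{5.1}$$
This is an analogue of the time regularity found for the exact equation in [ACJ].

By the approximation used in Proposition 4.2, we may assume that the data are smooth. Apply Lemma 2.1 to $Z=(t\,\partial_t\bar u,\Lambda\nabla\bar u)$, whose source is $R=(L_{\bar\mu}a-\mathcal C_k\bar u,0)$. Given $\rho>0$, use Lemma 4.1 for the scales $r\le\rho$ and (3.3) for the rest. With (3.5) and (2.5), this gives
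$$\int n\cdot R\le C\big(\rho^{1-\lambda}D^{1/2}+\rho^{1-\alpha}+1\big).$$
Absorbing $D$ as before,
$$t\|\partial_t\bar u(t)\|\le C\big(\Lambda+t\rho^{2-\alpha}/\Lambda+t\rho^{1-\alpha}+t\big).$$
The choice $\rho=\Lambda=t^{1/\alpha}$ proves (5.1), since $\|\mathcal C_k\bar u\|\le C$.

By (3.3) and Lemma 3.2(i) with $\theta=1$,
$$\|P\phi\|\le C\|\phi\|+C\sum_r(h/r)^{2-\alpha}\|L_{\bar\mu}\phi\|\le C\big(\|\phi\|+\|L_{\bar\mu}\phi\|\big).$$
So (5.1) also holds with $L_{\nu_\theta}$ in place of $L_{\bar\mu}$, uniformly in $\theta$.

Fix $t\le T$ and put $t_j=2^{-j}t$. Let $u^\theta=S^{k,\nu_\theta}\bar u(t_j)$. By contraction, $\|\partial_tu^\theta\|$ is nonincreasing in time. Hence $\|L_{\nu_\theta}A(u^\theta)\|\le Ct_j^{1/\alpha-1}$ at all times. By Lemma 3.2(i), condition (4.2) holds on $[0,t_j]$ with $s=\alpha-1$ and $N=Ct_j^{1/\alpha}$.

Telescoping, contraction and Corollary 4.3 now give
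$$\|\bar u(t)-S_t^{k,\mu_k}u_0\|\le\sum_{j\ge1}\|\bar u(2t_j)-S_{t_j}^{k,\mu_k}\bar u(t_j)\|\le C\big(h^{1/2}|\log h|+h^{2-\alpha}\big)\sum_{j\ge1}t_j^{1/(2\alpha)}.$$
The series converges, and (4.3) yields (b). ∎

## 6. Regularity with noise: proof of (c) and (d)

In this section $\theta\in[h^\alpha,1]$, $v=S^{k,\nu_\theta}u_0$ and $a=A(v)$.

**Proposition 6.1.** *The bound $\langle\Psi_ra\rangle\le C_sr^{1+s}/\theta_r$ holds for all $r\in\mathcal R$ in each of the following cases:*

1. *$A$ is of power type and $0<s<\min(\alpha-1,\frac12)$;*
2. *$A\in C^{1,\beta}$ and $0<s<(\alpha-1)\beta/(\beta+2)$.*

Parts (c) and (d) follow from this, Corollary 4.3 and (4.3). In (c), take $s$ close to $\alpha-1$ if $\alpha\le3/2$, and take $s\in(2-\alpha,\frac12)$ if $\alpha>3/2$. In (d), the logarithm is absorbed by increasing $s$ slightly.

To prove the proposition, we localize in frequency and in the values of $v$, and treat the entropy dissipation as a source term. This strategy comes from velocity averaging for porous medium equations [G, GS, BGW]. Here the noise need not vanish where $A$ degenerates, and Section 6.3 deals with that.

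For a bounded function $\psi$ and a process $\phi$, write
$$[\psi]=\int_0^{v}\psi(\xi)\,d\xi,\qquad|\phi|_r=\sup_{e\in E_r}\frac{\langle\Delta_e\phi\rangle}{|e|+h}.$$
Thus $a=[A']$. By (2.5) and (3.4), $|v|_r\le C$ and $\langle\Psi_r\phi\rangle\le Cr|\phi|_r$.

Fix $r\in\mathcal R$, and split $[0,T]$ into $O(r^{-\alpha})$ intervals $J$ of length at most $r^\alpha$.

### 6.1 Freezing the diffusion coefficient

**Lemma 6.2.** *If $H:\mathbb R\to\ell^2$ is Lipschitz and $H(0)=0$, then*
$$\sum_J\mathbb E\int\Big(\int_J|\Psi_rH(v)|^2dt\Big)^{1/2}dx\le Cr^{1-\lambda}\big(\operatorname{Lip}H\cdot|H(v)|_r\big)^{1/2}.$$

*Proof.* Let $U=\omega_r^\circ*|\Delta_ev|$. Convolve (2.2), for $Z=\Delta_ev$, with $\omega_r^\circ$. By (3.2), the resulting drift has expected $L^1$ norm at most $C(r^{-\alpha}+r^{-1})|e|\le Cr^{-\alpha}|e|$. At each $x$, the martingale has quadratic variation at most $C\int U^2dt$. By the Burkholder–Davis–Gundy (BDG) and Young inequalities, its expected supremum on $J$ is at most $\frac12\mathbb E\sup_JU+C\,\mathbb E\int_JU\,dt$. Since $U$ is bounded, we can absorb the first term, and
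$$\mathbb E\int\sup_JU\,dx\le C|e|.$$

Now put $V=\omega_r^\circ*|\Delta_eH(v)|$, so that $V^2\le(\operatorname{Lip}H)\,UV$. By the Cauchy–Schwarz inequality,
$$\sum_J\mathbb E\int\Big(\int_JV^2dt\Big)^{1/2}dx\le C\big(r^{-\alpha}|e|\operatorname{Lip}H\big)^{1/2}\langle\Delta_eH(v)\rangle^{1/2}.$$
Conclude by (3.4) and Minkowski's inequality. ∎

**Lemma 6.3.** *Let $B$ be a block of $\Psi_r$ with rate $\gamma$. Let $\psi$ be Lipschitz with compact support, and let $0<\kappa\le1+\operatorname{Lip}A$. Then*
$$\gamma\langle B[\kappa\psi]\rangle\le C_0\,\gamma\langle B[(A'-\kappa)\psi]\rangle+C\,\mathcal N(\psi),\tag{6.1}$$
*where $C_0\ge1$ and $C$ do not depend on $\psi$ or $\kappa$, and*
$$\mathcal N(\psi)=\|\psi'\|_{L^1(\mathbb R)}+\big\langle\psi'(v)|\sigma(v)|^2\big\rangle+r^{1-\lambda}\big(\operatorname{Lip}(\psi\sigma)\cdot|(\psi\sigma)(v)|_r\big)^{1/2}.$$

*Proof.* Itô's formula, which holds for $C^{1,1}$ functions of a real Itô process, gives
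$$d[\psi]=\big(L[A'\psi]+R_1+R_2\big)dt+(\psi\sigma)(v)\,dW,$$
where
$$R_1=-\psi(v)\,\mathcal C_kv+\tfrac12\psi'(v)|\sigma(v)|^2,\qquad R_2(x)=\int\!\!\int_{v(x)}^{v(x+z)}\big(\psi(v(x))-\psi(\xi)\big)A'(\xi)\,d\xi\,\nu_\theta(dz).$$
Since $\|\psi\|_\infty\le\|\psi'\|_{L^1(\mathbb R)}$, (2.5) gives $\langle R_1\rangle\le C\mathcal N(\psi)$.

Put $w(\xi)=\int_0^\xi|\psi'|$. Then $|R_2|\le\int\Delta_zw(v)\,\Delta_za\,\nu_\theta(dz)$, so $\|R_2\|\le-2\int w(v)La$. Itô's formula for $[w]\ge0$ gives
$$-\mathbb E\int_0^T\!\!\int w(v)La\le\|w\|_\infty\big(\|u_0\|+\langle\mathcal C_kv\rangle\big)+\tfrac12\big\langle\psi'(v)|\sigma(v)|^2\big\rangle.$$
Hence $\langle R_2\rangle\le C\mathcal N(\psi)$.

Let $\phi=B[\psi]$. For $t\in J$, let $Y(t)$ be the stochastic integral of $B(\psi\sigma)(v)$ from the left endpoint of $J$ to $t$. Inside each $J$,
$$\partial_t(\phi-Y)=\kappa L(\phi-Y)+\kappa LY+LB[(A'-\kappa)\psi]+B(R_1+R_2).$$
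At the right endpoint of $J$, the function $\phi-Y$ jumps by the final value of $Y$. Duhamel's formula and Lemma 3.2(ii) give
$$\kappa\gamma\langle\phi\rangle\le\|\phi(0)\|+C_0\gamma\langle B[(A'-\kappa)\psi]\rangle+C\langle R_1+R_2\rangle+C\kappa\gamma\langle Y\rangle+\sum_J\mathbb E\sup_J\|Y\|.$$
We have $\|\phi(0)\|\le C\mathcal N(\psi)$. Since $\kappa\gamma|J|\le C$, the last two terms are at most $C\mathcal N(\psi)$, by BDG and Lemma 6.2. ∎

*Proof of Proposition 6.1(2).* Take a partition of unity on $[-M,M]$ by $O(1/\varepsilon)$ hat functions $\zeta_i$ of width $\varepsilon\le1$, centred at points $\xi_i$. Put $\kappa_i=A'(\xi_i)+\varepsilon^\beta$. Then
$$\mathcal N(\zeta_i)\le C/\varepsilon,\qquad\sum_i|\Delta_e[(A'-\kappa_i)\zeta_i]|\le C\varepsilon^\beta|\Delta_ev|.$$
Sum (6.1) over $i$ and over the blocks, and use (3.4). This gives
$$\langle\Psi_ra\rangle\le C\ell_r\big(r\varepsilon^\beta+r^\alpha\varepsilon^{-2}/\theta_r\big).$$
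Choose $\varepsilon=r^{(\alpha-1)/(\beta+2)}$. ∎

### 6.2 Cutoffs for nonlinearities of power type

From now on $A$ is of power type. Fix $s<\min(\alpha-1,\frac12)$ and $s'\in(s,\frac12)$. Put
$$g=\alpha-1-s>0,\qquad X(\zeta)=\theta_rr^{-\alpha}\langle\Psi_r[A'\zeta]\rangle,\qquad\mathcal X=1+\max_{\rho\in\mathcal R}\theta_\rho\,\rho^{-1-s}\langle\Psi_\rho a\rangle.$$
The number $\mathcal X$ is finite, and we must show that $\mathcal X\le C$.

Let $\delta=1/(4C_0)$. Call a Lipschitz function $0\le\zeta\le1$ *admissible* if it is supported in a compact interval on which $A'$ is Lipschitz and $|A'/\kappa-1|\le\delta$, for some value $\kappa>0$ of $A'$. Associate to it the weights
$$w=|\zeta'|+\zeta|A''|/\kappa,\qquad\tilde w=\zeta+w|\sigma|.$$
We claim that
$$X(\zeta)\le C\ell_r\Big(\|w\|_{L^1(\mathbb R)}+\big\langle w(v)|\sigma(v)|^2\big\rangle+r^{1-\lambda}\big(\|\tilde w\|_\infty\,|[\tilde w]|_r\big)^{1/2}\Big).\tag{6.2}$$

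To see this, let $\psi_j=\zeta(A'/\kappa-1)^j$ and $y_j=\gamma\langle B[\kappa\psi_j]\rangle$. By (6.1),
$$y_j\le C_0y_{j+1}+C\mathcal N(\psi_j),$$
and $C_0^jy_j\to0$ because $|\psi_j|\le\delta^j$. Moreover, $|\psi_j'|\le C(2\delta)^jw$ and $|(\psi_j\sigma)'|\le C(2\delta)^j\tilde w$. Iterating, $y_0+y_1$ is at most a constant times the bracket in (6.2). Since $A'\zeta=\kappa\psi_0+\kappa\psi_1$, summing over the blocks proves (6.2).

Call an admissible $\zeta$ *tame* if $\|w\|_{L^1(\mathbb R)}\le C$ and $w|\sigma|\le C$. Since $\langle\sigma(v)\rangle\le C$, (6.2) gives $X(\zeta)\le C\ell_r$ for tame $\zeta$.

Consider one of the intervals on which $A'\not\equiv0$, and one of its endpoints $\xi_*$. Inside this interval write $\tau=|\xi-\xi_*|$. Near $\xi_*$, the function $A'$ equals $\tau^m$ times a positive Lipschitz function, for some $m\ge0$.

Let $\varepsilon_i=\varepsilon_0q^i$, with $\varepsilon_0$ small and $q<1$ close to $1$, both fixed. Define the following objects.

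- $\mathcal I_i=\{0<\tau<\varepsilon_i\}$.
- $\kappa_i\asymp\varepsilon_i^m$ is the value of $A'$ at $\tau=\varepsilon_i$.
- $\chi_i$ equals $1$ on $\mathcal I_{i+1}$, vanishes outside $\mathcal I_i$, and is linear for $\varepsilon_{i+1}\le\tau\le\varepsilon_i$.
- $\zeta_i=\chi_i-\chi_{i+1}$.

Each $\zeta_i$ is admissible, and its weights satisfy
$$w_i+\tilde w_i\le C\varepsilon_i^{-1}1_{\{\varepsilon_{i+2}\le\tau\le\varepsilon_i\}}.\tag{6.3}$$
The indicator of the interval, minus the functions $\chi_0$ of its two endpoints, is a finite sum of fixed tame cutoffs. It therefore remains to estimate $X(\chi_0)$ at each endpoint.

Suppose first that $\sigma(\xi_*)=0$. Then $|\sigma|\le C\tau$, so the $\zeta_i$ are uniformly tame. If $m>0$, then $X(\chi_i)\le Cr^{1-\alpha}\kappa_i\le C$ for some $i\le C\ell_r$. If $m=0$, then $\chi_0-\chi_i$ is itself tame, uniformly in $i$, and we let $i\to\infty$. In both cases
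$$X(\chi_0)\le C\ell_r^2.\tag{6.4}$$

### 6.3 Endpoints where the noise does not vanish

Suppose now that $\sigma(\xi_*)\ne0$. Taking $\varepsilon_0$ small, we have $|\sigma|\ge c_1>0$ on $\mathcal I_0$. Put
$$\rho_i=\varepsilon_i^{2/(1+g)},$$
and let $i_*$ be the first index with $\theta_r\kappa_{i_*}\rho_{i_*}\le r^{2s'}$. Since $\theta_r\kappa_i\le C$,
$$i_*\le C\ell_r,\qquad\rho_i\ge cr^{2s'}\ge ch\quad(i\le i_*).\tag{6.5}$$

**Step 1: the noise keeps $v$ from spending much time in $\mathcal I_i$.** We show that
$$O_i:=\langle1_{\mathcal I_i}(v)\rangle\le C\mathcal X\varepsilon_i\rho_i^{-g}\qquad(i\le i_*).\tag{6.6}$$
By (6.5) we can choose $\rho\in\mathcal R$ with $\rho\asymp\rho_i$. Since $\varphi_\rho*a=\Phi a+\sum_{r'>\rho}\Psi_{r'}a$, (3.3) gives $\langle L(\varphi_\rho*a)\rangle\le C\mathcal X\rho^{-g}$.

Let $\tilde v=\varphi_\rho*v$ and $\tilde\sigma=\varphi_\rho*\sigma(v)$. Apply Itô's formula to $\Theta(\tilde v)$, where $\Theta''=1_{\{|\xi-\xi_*|\le2\varepsilon_i\}}$ and $\Theta(0)=\Theta'(0)=0$. Since $|\Theta'|\le4\varepsilon_i$, we obtain
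$$\big\langle\Theta''(\tilde v)|\tilde\sigma|^2\big\rangle\le C\mathcal X\varepsilon_i\rho^{-g}.$$
If $v\in\mathcal I_i$, then at least one of the following holds:
$$|v-\tilde v|>\varepsilon_i,\qquad|\sigma(v)-\tilde\sigma|>c_1/2,\qquad\Theta''(\tilde v)|\tilde\sigma|^2\ge c_1^2/4.$$
By (2.5), $\langle v-\tilde v\rangle+\langle\sigma(v)-\tilde\sigma\rangle\le C\rho$. Markov's inequality gives $O_i\le C(\rho/\varepsilon_i+\mathcal X\varepsilon_i\rho^{-g})$. This is (6.6), because $\rho_i/\varepsilon_i=\varepsilon_i\rho_i^{-g}$.

**Step 2: the values in $\mathcal I_i$ carry little variation.** We show that
$$Q_i:=\big|[A'1_{\mathcal I_i}]\big|_r\le C\mathcal X(\kappa_i\rho_i/\theta_r)^{1/2}\qquad(i\le i_*).\tag{6.7}$$
Fix $e\in E_r$ and let $n=\operatorname{sgn}\Delta_ev$. For a length $R>0$, define a probability measure
$$\Pi=\begin{cases}\delta_0,&R<h,\\(1-\theta)p_R^\sharp+\theta p_R,&R\ge h,\ r>h,\\ p_R,&R\ge h,\ r=h.\end{cases}$$
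In all three cases $\|\Delta_e\Pi\|\le C(|e|+h)/R$; in the second case this uses $e\in k\mathbb Z^d$. By (3.6) and (2.3) for $Z=\Delta_ev$,
$$\big\langle|\Delta_ea|\,(1-n\,\Pi*n)\big\rangle\le CR^\alpha|e|/\theta_r.\tag{6.8}$$

Let $M_i=\int_{\mathcal I_i}A'\asymp\kappa_i\varepsilon_i$. For $1\le i\le i_*$, let $G$ be the compactly supported primitive of
$$A'1_{\mathcal I_i}-\frac{M_i}{M_{i-1}}A'1_{\mathcal I_{i-1}}.$$
Then $|G'|\le A'$ and $|G|\le M_i1_{\mathcal I_{i-1}}$. Since $A'\ge0$,
$$\langle\Delta_e[A'1_{\mathcal I_i}]\rangle-\frac{M_i}{M_{i-1}}\langle\Delta_e[A'1_{\mathcal I_{i-1}}]\rangle=\mathbb E\int_0^T\!\!\int n\,\Delta_eG(v).$$
Write $n=(n-\Pi*n)+\Pi*n$. Where $\Delta_ev\ne0$ we have $|n-\Pi*n|=1-n\,\Pi*n$, so (6.8) controls the first part. In the second part, move the difference onto $\Pi$. Dividing by $|e|+h$ and taking the supremum over $e$ gives
$$Q_i\le\frac{M_i}{M_{i-1}}Q_{i-1}+C\Big(\frac{R^\alpha}{\theta_r}+\frac{M_iO_{i-1}}R\Big).$$

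By (6.6), $M_iO_{i-1}\le C\mathcal X\kappa_i\rho_i$. Choose $R=(\theta_r\kappa_i\rho_i)^{1/2}$. Then $R\le C$, so $R^\alpha\le CR$, and
$$\frac{Q_i}{M_i}\le\frac{Q_{i-1}}{M_{i-1}}+C\mathcal X(\theta_r\kappa_i)^{-1/2}\rho_i^{-g/2}.$$
The last term grows geometrically in $i$, and $Q_0\le C$. Summing and multiplying by $M_i$ proves (6.7).

**Step 3: summation.** Write $\chi_0=\chi_{i_*}+\sum_{i<i_*}\zeta_i$. By (6.7) and the choice of $i_*$,
$$X(\chi_{i_*})\le C\theta_rr^{1-\alpha}Q_{i_*}\le C\mathcal Xr^{1-\alpha+s'}=C\mathcal Xr^{-g+(s'-s)}.$$
For $i<i_*$, (6.3) gives $|[\tilde w_i]|_r\le CQ_i/(\varepsilon_i\kappa_i)$. By (6.2), (6.6) and (6.7),
$$X(\zeta_i)\le C\ell_r\mathcal X\Big(\rho_i^{-g}+r^{1-\lambda}\rho_i^{-g/2}(\theta_r\kappa_i\rho_i)^{-1/4}\Big)\le C\ell_r\mathcal X\big(r^{-2s'g}+r^{1-\lambda-s'g-s'/2}\big).$$
The last two exponents exceed $-g$ by
$$g(1-2s')>0\qquad\text{and}\qquad\tfrac12(1-s-s')+g(\tfrac12-s')>0,$$
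respectively. With (6.5), we get $X(\chi_0)\le C\ell_r^2\mathcal Xr^{-g+\epsilon_1}$ for some $\epsilon_1\in(0,g)$.

*Proof of Proposition 6.1(1).* Add the last bound, (6.4) and the tame contributions over the finitely many intervals. For every $r\in\mathcal R$,
$$\theta_rr^{-1-s}\langle\Psi_ra\rangle\le C\ell_r^2r^{\epsilon_1}\mathcal X.$$
The right side is at most $\mathcal X/2$ for $r\le r_0$, where $r_0>0$ does not depend on $h$ or $\theta$. For $r>r_0$, the left side is at most $Cr_0^{-s}$ by (3.5). Hence $\mathcal X\le C+\mathcal X/2$, and so $\mathcal X\le C$. ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

**1.** The cell values of $u_h(T)$ are the initial cell values convolved with a Poisson law of mean $T/h$. The atoms of this law are $O(\sqrt h)$, so neighbouring cell values differ by at most $C\sqrt h$. We can therefore choose $e\in h\mathbb N$ with $e\asymp\sqrt h$ and $|\Delta_eu_h(T)|\le1/2$. The exact solution is a translate of $u_0$, so $|\Delta_eu(T)|=1$ on an interval of length $e$. Hence
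$$2\|u_h(T)-u(T)\|\ge\|\Delta_e(u_h-u)(T)\|\ge e/2.$$

**2.** Put $m=\int(1-\cos z)\,d\mu$ and $m_h=\int(1-\cos z)\,d\mu_h$. At frequency $1$,
$$\hat u(T,1)=e^{-Tm}\hat u_0(1),\qquad\hat u_h(T,1)=e^{-Tm_h}\big(\hat u_0(1)+O(h)\big),\qquad\hat u_0(1)\ne0.$$
Let $\phi^h(y)=(1-\cos hy)/h^2$. Then $|(\phi^h)''|\le1$ and $\phi^h\to y^2/2$. By scaling and dominated convergence,
$$\frac{m_h-m}{h^{2-\alpha}}=\int\big(1_{|y|>1/2}I_1\phi^h-\phi^h\big)d\mu\ \longrightarrow\ \frac12\int\big(1_{|y|>1/2}I_1(y^2)-y^2\big)d\mu.$$
Since $0\le I_1(y^2)-y^2\le1/4$, the limit is finite and at most
$$d_\lambda\Big(\frac14\int_{1/2}^\infty y^{-1-\alpha}dy-\int_0^{1/2}y^{1-\alpha}dy\Big)=d_\lambda2^{\alpha-2}\Big(\frac1\alpha-\frac1{2-\alpha}\Big).$$
This is negative for $\alpha>1$. Therefore
$$\|u_h(T)-u(T)\|\ge|\hat u_h(T,1)-\hat u(T,1)|\ge ch^{2-\alpha}-Ch,$$
which proves the claim because $2-\alpha<1$. ∎

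## References

- **[ACJ]** N. Alibaud, S. Cifani, E. R. Jakobsen, *Optimal continuous dependence estimates for fractional degenerate parabolic equations*, arXiv:1307.1218.
- **[BKV]** N. Bhauryal, U. Koley, G. Vallet, *A fractional degenerate parabolic-hyperbolic Cauchy problem with noise*, arXiv:2008.03141.
- **[BGW]** S. Bruno, B. Gess, H. Weber, *Optimal regularity in time and space for stochastic porous medium equations*, arXiv:2110.01637.
- **[CJ]** S. Cifani, E. R. Jakobsen, *On numerical methods and error estimates for degenerate fractional convection-diffusion equations*, arXiv:1201.6079.
- **[CM]** M. G. Crandall, A. Majda, *Monotone difference approximations for scalar conservation laws*, Math. Comp. 34 (1980).
- **[E]** L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010).
- **[G]** B. Gess, *Optimal regularity for the porous medium equation*, arXiv:1708.04408.
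- **[GS]** B. Gess, J. Sauer, *Optimal regularity in time and space for nonlocal porous medium type equations*, arXiv:2311.06225.
- **[KV]** U. Koley, G. Vallet, *On the rate of convergence of a numerical scheme for fractional conservation laws with noise*, arXiv:2202.10811.
- **[K]** N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).
- **[L]** D. Li, *On a frequency localized Bernstein inequality and some generalized Poincaré-type inequalities*, arXiv:1212.0183.
- **[TT]** T. Tang, Z.-H. Teng, *The sharpness of Kuznetsov's $O(\sqrt{\Delta x})$ $L^1$-error estimate for monotone difference schemes*, Math. Comp. 64 (1995).
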